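\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
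\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Gaussian}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{How Sparse Are Linear MRD Codes?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
We study the proportion of $[m\times n;\delta]$-MRD codes over~$\F_q$ among all linear codes of the same dimension.
Let $2\leq\delta\leq n\leq m$ and $D=(\delta-1)(n-\delta+1)$.
The best known general bound for large~$q$ is $O(q^{-(D-1)})$.
We prove that the true exponent has order~$Dm^2$ whenever $n\geq3$, and that it is asymptotic to $Dm^2/2$ as $n$ and $m/n$ grow.
For $n=3$ and every~$m$ we find the exact exponent and the leading coefficient.
Finally, for fixed $q,n,\delta$ we compute the limit of the proportion as $m\to\infty$.
It is positive, which answers a question of Gruica and Ravagnani.

\section{Introduction}

An MRD code is a linear space of matrices whose dimension is maximal for its minimum rank.
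By Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85} there is such a code for every field and every choice of parameters.
Byrne/Ravagnani~\cite{BR20} and Antrobus/Gluesing-Luerssen~\cite{AGL19} asked how likely a random code of the right dimension is to be MRD, and showed that the probability stays away from~$1$ over large fields.

Gluesing-Luerssen~\cite{GL20} then counted the $[3\times3;3]$-MRD codes and found a proportion asymptotic to $q^{-3}/3$.
Gruica/Ravagnani~\cite{GR22} proved that the proportion tends to~$0$ as $q\to\infty$ for all nontrivial parameters with $n\geq3$.
Their exponent does not depend on~$m$, and it equals~$1$ in the $3\times3$ case.
The actual rate of decay, and the limit as $m\to\infty$ over a fixed field, have remained open; see \cite{GR22,GRSZ23,ADKL26}.

In this paper we show that the exponent grows quadratically with~$m$.
We determine it up to an absolute factor for all parameters, up to a factor $1+o(1)$ when $n$ and $m/n$ are large, and exactly when $n=3$.
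We do not obtain the exact exponent for $n\geq4$.
The problem for $m\to\infty$ is solved for all parameters.

The results are stated in Section~\ref{S-Prelim}.
In Section~\ref{S-Red} we pass from codes to matrix tuples and their determinantal curves.
As in the work of Menichetti used in~\cite{GL20}, the starting point is that a curve without rational points over a large field must split into conjugate components.
Section~\ref{S-Order} derives the order of the exponent from this.
Section~\ref{S-Sharp} obtains the sharp constant by trapping a code in smaller and smaller matrix spaces.
Section~\ref{S-Three} treats $n=3$, and Section~\ref{S-Limit}, which is independent of the others, treats $m\to\infty$.

\section{Preliminaries and Statement of Main Results}\label{S-Prelim}

We always assume $2\leq\delta\leq n\leq m$ and set
\[
  r=\delta-1,\qquad k=n-\delta+1,\qquad D=rk .
\]
Note that $D\geq2$ if and only if $n\geq3$.
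An \emph{$[m\times n;\delta]$-MRD code} is an $mk$-dimensional subspace of $\F_q^{m\times n}$ in which all nonzero matrices have rank at least~$\delta$.

\begin{defi}
The \emph{proportion} $P_q(m,n,\delta)$ is the number of $[m\times n;\delta]$-MRD codes over~$\F_q$ divided by the number $\Gaussian{mn}{mk}_q$ of all $mk$-dimensional subspaces of $\F_q^{m\times n}$.
\end{defi}

The following is known.

\begin{rem}\label{R-Known}
\begin{enumerate}
\item An exact formula for $P_q(3,3,3)$ is given in \cite[Thm.~2.4]{GL20}.
      For $n=2$ the limits as $q\to\infty$ and as $m\to\infty$ are computed in \cite[Cor.~VII.5]{AGL19}.
\item By \cite[Thm.~5.9]{GR22} we have $P_q(m,n,\delta)=O(q^{-(D-1)})$ as $q\to\infty$.
      The geometric approach of Asgarli et al.~\cite{ADKL26} leads to the same exponent.
\item For $m=n=\delta$, Gruica et al.~\cite{GRSZ23} obtain a lower bound by counting twisted fields.
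      For primes $n\geq3$ it has order $q^{-n^3+3n^2-n}$.
      They deduce its sharpness for such~$n$ from the classification of semifields asserted in~\cite{Men96}.
      Nagy/Zhou~\cite{NZ26} have recently given counterexamples to that classification for all primes $n\geq5$.
\item For fixed~$q$, upper bounds on $\limsup_{m\to\infty}P_q(m,n,\delta)$ appear in \cite[Thm.~VII.6]{AGL19} and \cite[Thm.~6.6]{GR22}.
      Whether the limit is zero for $n\geq3$ is left open in \cite{GR22,GRSZ23}.
\end{enumerate}
\end{rem}

Our first result multiplies the exponent in~(b) by $m^2/4$ and gives a lower bound of the same kind.

\begin{theo}\label{T-Order}
Write $m=m_1+\dots+m_s$ with integers $m_i\geq n$.
There are constants $c_1,c_2>0$, depending only on~$m$, such that for all~$q$
\[
  c_1\,q^{-(D-1)(m^2+m_1^2+\dots+m_s^2)/2}\ \leq\ P_q(m,n,\delta)\ \leq\ c_2\,q^{-(D-1)m^2/4}.
\]
\end{theo}

For $n\geq3$ the exponent thus lies between $Dm^2/8$ and $Dm^2$.
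The next theorem shows that the lower bound gives the right constant when $n$ and $m/n$ are large.

\begin{theo}\label{T-Sharp}
There is a constant~$c_3$, depending only on~$m$, such that for all~$q$
\[
  P_q(m,n,\delta)\leq c_3\,q^{-(1-\varepsilon)Dm^2/2},\quad\text{where }\ \varepsilon=\frac{64\ln n}{n}.
\]
\end{theo}

Choosing all $m_i<2n$ in Theorem~\ref{T-Order}, we obtain the following.

\begin{cor}\label{C-Half}
As $q\to\infty$, every limit point of $-\log_qP_q(m,n,\delta)/(Dm^2)$ lies in the interval
\[
  \Big[\,\frac12-\frac{32\ln n}{n},\ \frac12+\frac nm\,\Big].
\]
\end{cor}

For $n=3$ it is instead the upper bound in Theorem~\ref{T-Order} that gives the right constant.
Let $\rho(N)=\sum_{j=0}^N(-1)^j/j!$ be the proportion of permutations of~$N$ letters without fixed points.

\begin{theo}\label{T-Three}
Let $m\geq3$ and $\delta\in\{2,3\}$. Then, as $q\to\infty$,
\[
  P_q(m,3,\delta)=\big(c(m)+O(q^{-1/2})\big)\,q^{-e(m)}.
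\]
For $m\notin\{3,5,6,9,15\}$ the constants are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
  &e(m)&c(m)\\\hline
  m=2d,\ d\text{ even}&d^2&\frac12\rho(d^2)\\
  m=2d,\ d\text{ odd}&d^2+3&\frac16\rho(d^2-3)\\
  m=2d+3&d^2+6d+3&\frac16(2\lfloor d/2\rfloor+1)\rho(d^2)
\end{array}
\]
and in the remaining cases they are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
  m&3&5&6&9&15\\\hline
  e(m)&3&10&12&27&75\\
  c(m)&\frac13&\frac15&\frac13+\frac16\rho(6)&\frac13&\frac13+\frac76\rho(36).
\end{array}
\]
\end{theo}

The case $m=3$ agrees with~\cite{GL20}.
The next case reads $P_q(4,3,\delta)\sim\frac3{16}q^{-4}$.
Our last result shows that over a fixed field the proportion does not tend to zero as~$m$ grows.

\begin{theo}\label{T-Limit}
For all $q,n,\delta$ we have
\[
  \lim_{m\to\infty}P_q(m,n,\delta)=\prod_{i=1}^\infty(1-q^{-i})^{\Gaussian{n}{\delta-1}_q}.
\]
\end{theo}

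\section{Reduction to Matrix Tuples and Plane Curves}\label{S-Red}

In Sections~\ref{S-Red}--\ref{S-Three} all implied constants depend only on~$m$, and $q$ is large in terms of~$m$.
This is no restriction because $P_q(m,n,\delta)$ is always positive.
Varieties are taken over the algebraic closure~$\Fb$ of~$\F_q$.
We put $M=\Fb^{m\times m}$ and write $\overline K\subseteq M$ for the span of a subspace $K\subseteq\F_q^{m\times m}$.

Denote the columns of an $m\times n$ matrix by $u_1,\dots,u_r,v_1,\dots,v_k$.
An $r\times k$ array $\bA=(A_{ij})$ of matrices in $\F_q^{m\times m}$ defines the code
\[
  \cC(\bA)=\Big\{(u_1,\dots,u_r,v_1,\dots,v_k)\ \Big|\ u_i=\sum\nolimits_jA_{ij}v_j\text{ for all }i\Big\}.
\]
Each MRD code has this form for a unique~$\bA$, since a codeword with all $v_j=0$ has rank at most~$r$.
Let~$\cM$ be the set of arrays for which $\cC(\bA)$ is MRD. Then
\begin{equation}\label{e-PM}
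  P_q(m,n,\delta)=(1+O(q^{-1}))\,|\cM|\,q^{-Dm^2}.
\end{equation}

\begin{defi}
A tuple $(A_1,\dots,A_\ell)$ of matrices in $\F_q^{m\times m}$ is \emph{nonsingular} if $x_0I+x_1A_1+\dots+x_\ell A_\ell$ is invertible for all nonzero $x\in\F_q^{\ell+1}$.
\end{defi}

\begin{lemma}\label{L-Rows}
Every row and every column of an array in~$\cM$ is nonsingular.
If $r=1$ or $k=1$, then $\cM$ is the set of all nonsingular $(n-1)$-tuples.
\end{lemma}

\begin{proof}
Let $x\neq0$ and $w\neq0$.
If $(x_0I+\sum_jx_jA_{ij})w=0$, put $v_j=x_jw$ for all~$j$.
Then $u_i=-x_0w$, and we obtain a nonzero codeword of rank at most~$r$.
If $(x_0I+\sum_ix_iA_{ij})w=0$, put $v_j=w$ and $v_{j'}=0$ for $j'\neq j$.
Then $u_1,\dots,u_r,v_j$ are dependent, so the rank is again at most~$r$.
Conversely, every nonzero codeword of rank at most~$r$ arises in the first way if $r=1$, and in the second way if $k=1$.
\end{proof}

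We count points with the following standard facts; see \cite{LW54} and \cite[Sec.~4]{En21}.

\begin{rem}\label{R-Count}
Call a constructible subset of an affine space \emph{bounded} if it is described by $O(1)$ polynomials of degree $O(1)$ in $O(1)$ variables.
A bounded set has $O(1)$ irreducible components.
Components, closures, projections and singular loci of bounded sets are bounded, uniformly in the characteristic.
Let~$\Phi$ be the $q$-th power Frobenius map, possibly followed by a permutation of the coordinates.
(A linear change of coordinates turns~$\Phi$ into the usual Frobenius map.)
Let $X$ be bounded.
\begin{enumerate}
\item $X$ contains $O(q^{\dim X})$ fixed points of~$\Phi$.
\item If $X$ is irreducible and $\Phi$-stable, it contains $(1+O(q^{-1/2}))q^{\dim X}$ fixed points.
\item If $X$ is closed, its fixed points lie in $O(1)$ bounded, irreducible, $\Phi$-stable closed subsets of~$X$.
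      To see this, replace each component $Y\neq\Phi(Y)$ by $Y\cap\Phi(Y)$ and induct on the dimension.
\end{enumerate}
\end{rem}

A \emph{cone} is a nonempty closed subset of an affine space that is stable under an action of~$\Fb^*$ with positive weights on the coordinates.
For an equivariant morphism of cones, the fiber over the origin has the largest dimension, by semicontinuity.
If that fiber is a point, the morphism is finite.

Let $\cP_d$ be the affine space of forms of degree~$d$ in $x,y,z$ that are monic in~$x$.
It has dimension $d(d+3)/2$, and scaling $y,z$ makes it a cone with origin~$x^d$.
Multiplication $\cP_{d_1}\times\dots\times\cP_{d_s}\to\cP_m$, where $\sum d_i=m$, is therefore finite.
Its image is closed of codimension
\begin{equation}\label{e-Codim}
  \tfrac12\Big(m^2-\sum\nolimits_i d_i^2\Big).
\end{equation}
Define
\[
  \Delta:M^2\longrightarrow\cP_m,\qquad \Delta(A,B)=\det(xI+yA+zB).
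\]
A pair over~$\F_q$ is nonsingular if and only if the projective curve $\Delta(A,B)=0$ has no $\F_q$-point.
Thus Remark~\ref{R-Count}(b) has the following consequence.

\begin{rem}\label{R-Split}
If $(A,B)$ is nonsingular, then Frobenius fixes none of the monic irreducible factors of $\Delta(A,B)$ over~$\Fb$.
In particular, they all have degree at most $m/2$.
\end{rem}

We need to bound the fibers of~$\Delta$.
In characteristic~$0$, Corollary~\ref{C-Fiber} below is due to Charbonnel/Moreau~\cite{CM09}, and it has an analogue for the Hitchin fibration~\cite{CL16}.
We include a proof, by a deformation argument of the kind used for Higgs bundles, because we need all characteristics as well as the following version with~$A$ fixed.

\begin{lemma}\label{L-Lines}
For $A\in M$ let $\Lambda(A)$ be the set of $B\in M$ such that $A+zB$ is similar to~$A$ for all but finitely many $z\in\Fb$.
Then $\dim\Lambda(A)\leq\binom m2$.
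\end{lemma}

\begin{proof}
Let $\prod_i(t-a_i)$ be the minimal polynomial of~$A$, and set $F_i=\ker\prod_{j\leq i}(A-a_jI)$.
Let $\fp_A$ be the space of matrices preserving all~$F_i$, and $\fn_A$ the space of those mapping each $F_i$ into $F_{i-1}$.
Since~$A$ acts as the scalar~$a_i$ on $F_i/F_{i-1}$, we have $[\fp_A,A]\subseteq\fn_A$.
The centralizer of~$A$ lies in~$\fp_A$, and by the Jordan form its dimension is $\sum_i(\dim F_i/F_{i-1})^2=\dim\fp_A/\fn_A$.
Hence
\begin{equation}\label{e-Onto}
  [\fp_A,A]=\fn_A .
\end{equation}

For $B\in M$ regard $\varphi=yA+zB$ as a map $\cO^m\to\cO(1)^m$ on~$\PP^1$.
Consider the scheme of pairs $(B,\cF)$, where $\cF=(\cF_i)$ is a flag of subbundles of~$\cO^m$ with fiber $(F_i)$ at $z=0$, such that $\deg\cF_i\geq-m^2$ and $(\varphi-a_iy)\cF_i\subseteq\cF_{i-1}(1)$.
This scheme is of finite type.
Every $B\in\Lambda(A)$ gives a point of it, with $\cF_i=\ker\prod_{j\leq i}(\varphi-a_jy)$.
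It suffices to bound the tangent space at such a point.

Let $\fn\subseteq\fp\subseteq\fg=M\otimes\cO$ be the subbundles defined by~$\cF$ as above.
The map $[\,\cdot\,,\varphi]:\fg(-1)\to\fg$ sends $\fp(-1)$ to~$\fn$, and by~\eqref{e-Onto} this restriction is generically surjective.
Hence the induced map
\[
  \psi:H^1(\fp(-1))\longrightarrow H^1(\fn)
\]
is surjective.
A first-order deformation of~$\cF$ that is trivial at $z=0$ has the form~$z\xi$ with $\xi\in H^0((\fg/\fp)(-1))$.
Together with a deformation $B'\in H^0(\fg)$ of~$B$, it is a tangent vector if and only if $B'\equiv[\xi,\varphi]$ modulo~$\fn$.
As $\fg(-1)$ has no cohomology, we have $H^0(\fp(-1))=0$ and $H^0((\fg/\fp)(-1))\cong H^1(\fp(-1))$.
Under this isomorphism, $\xi$ admits a~$B'$ exactly when $\psi(\xi)=0$, and $B'$ is then unique up to $H^0(\fn)$.
So the tangent space has dimension
\[
  h^0(\fn)+h^1(\fp(-1))-h^1(\fn)=\chi(\fn)-\chi(\fp(-1))=\rk\fn-\deg(\fp/\fn).
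\]
The bundle $\fp/\fn$ is the sum of the endomorphism bundles of the $\cF_i/\cF_{i-1}$ and has degree~$0$.
Finally, $\rk\fn\leq\binom m2$.
\end{proof}

\begin{cor}\label{C-Fiber}
Every fiber of~$\Delta$ has dimension at most $\gamma_m:=3\binom m2=2m^2-\dim\cP_m$.
In particular, the pairs for which all irreducible factors of $\Delta(A,B)$ have degree at most $m/2$ form a closed set of codimension at least $m^2/4$ in~$M^2$.
\end{cor}

\begin{proof}
It suffices to consider the fiber over~$x^m$, which consists of the pairs spanning a space of nilpotent matrices.
All general members of such a space are similar.
Hence in each $\GL_2$-orbit of the fiber the pairs with $B\in\Lambda(A)$ are dense.
The nilpotent matrices form a variety of dimension $2\binom m2$, so Lemma~\ref{L-Lines} gives the first claim.
The second follows from~\eqref{e-Codim}.
\end{proof}

\section{The Order of the Exponent: Proof of Theorem~\ref{T-Order}}\label{S-Order}

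Write $\ad A=[A,\,\cdot\,]$, so that $\rk\ad A$ is the dimension of the similarity class of~$A$.

\begin{prop}\label{P-Next}
For $A\in\F_q^{m\times m}$ let $\cB(A)$ be the set of $B\in\F_q^{m\times m}$ such that $(A,B)$ is nonsingular and $\rk\ad(A+zB)\leq\rk\ad A$ for all $z\in\Fb$.
Then $|\cB(A)|=O(q^{3m^2/4})$.
\end{prop}

\begin{proof}
The rank condition defines a cone $X\subseteq M$.
The map $B\mapsto\Delta(A,B)-\Delta(A,0)$ on~$X$ is equivariant for the scaling of~$z$.
Suppose that it vanishes at~$B$.
Then all $A+zB$ have the same characteristic polynomial, so all but finitely many of them lie in one similarity class.
This class has~$A$ in its closure, and its dimension is at most that of the class of~$A$.
Hence it is the class of~$A$, and $B\in\Lambda(A)$.
By Lemma~\ref{L-Lines}, all fibers of our map have dimension at most~$\binom m2$.

For $B\in\cB(A)$ the form $\Delta(A,B)$ is a product of forms of degrees $d_i\leq m/2$.
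Their restrictions to $z=0$ divide $\Delta(A,0)$, which leaves $O(1)$ possibilities for these restrictions.
So $\Delta(A,B)$ lies in one of $O(1)$ bounded sets, each of dimension at most $\sum_id_i(d_i+1)/2\leq m^2/4+m/2$.
Adding $\binom m2$ and using Remark~\ref{R-Count}(a) completes the proof.
\end{proof}

For the lower bound we view an array as a module over the free algebra on~$D$ generators.

\begin{lemma}\label{L-Simple}
Let $n\leq a\leq m$.
There are $\Omega(q^a)$ pairwise non-isomorphic simple modules of dimension~$a$ that define $[a\times n;\delta]$-MRD codes and are each represented by $|\GL_a(\F_q)|/(q^a-1)$ arrays.
\end{lemma}

\begin{proof}
We use Gabidulin codes.
Let $\F_{q^a}=\F_q(\alpha)$ and $h_\alpha=\prod_{i=0}^{r-1}(t-\alpha^{q^i})$.
Consider the multiples of~$h_\alpha$ in $\F_{q^a}[t]$ of degree less than~$n$, with the coefficients as columns.
A nonzero polynomial of rank $e\leq r$ can be written as $\sum_{l=1}^e\beta_lp_l$ with $\beta_l\in\F_{q^a}^*$ and independent $p_l\in\F_q[t]$ of degree less than~$n$.
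The $p_l(\alpha)$ are independent over~$\F_q$, so the Moore matrix $(p_l(\alpha)^{q^i})_{i<r,\,l\leq e}$ has rank~$e$.
Hence the polynomial is not a multiple of~$h_\alpha$, and the code is MRD.

The entries of its array are multiplications by elements of~$\F_{q^a}$, and the first column consists of the lower coefficients of~$h_\alpha$.
These generate~$\F_{q^a}$, since no nontrivial translation of $\mathbb Z/a$ preserves $\{0,\dots,r-1\}$.
So the module is simple with endomorphism ring~$\F_{q^a}$.
If $\alpha,\alpha'$ give isomorphic modules, then $h_\alpha,h_{\alpha'}$ are Galois conjugate, and hence so are $\alpha,\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Order}]
For $\bA\in\cM$ and $(\lambda,\mu)\in\Fb^r\times\Fb^k$ put $A(\lambda,\mu)=\sum\lambda_i\mu_jA_{ij}$.
Column operations on codes give an action of $\GL_r(\F_q)\times\GL_k(\F_q)$ on~$\cM$.
It replaces~$\bA$ by the arrays $(A(\lambda^i,\mu^j))$, where $(\lambda^i)$ and $(\mu^j)$ are bases of $\F_q^r$ and~$\F_q^k$.
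The function $\rk\ad A(\lambda,\mu)$ is maximal wherever a certain nonzero polynomial of degree $O(1)$ does not vanish.
Hence for at least half of the arrays in each orbit all entries attain the maximum.
In such an array, any two entries $A,B$ in a common row or column satisfy $B\in\cB(A)$.
Choosing first $A_{11}$, then the rest of the first row, and then the rest of each column, we obtain from Proposition~\ref{P-Next}
\[
  |\cM|=O\big(q^{m^2+3(D-1)m^2/4}\big).
\]
By~\eqref{e-PM} this is the upper bound.

For the lower bound let $\tau=\sum_{i<j}m_im_j$.
Choose a flag in~$\F_q^m$ whose successive quotients have dimensions $m_1,\dots,m_s$; there are at least~$q^\tau$ of them.
On the quotients choose pairwise non-isomorphic arrays from Lemma~\ref{L-Simple}, in $\Omega(q^{\sum m_i^2})$ ways.
Extend them to an array preserving the flag, in $q^{D\tau}$ ways.
The result lies in~$\cM$.
Indeed, given a nonzero codeword, take the smallest member of the flag containing all its columns.
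The image in the corresponding quotient is a nonzero codeword there, so it has rank at least~$\delta$.

A module with $s$ pairwise non-isomorphic composition factors has at most~$s!$ composition series.
Thus each array is obtained at most~$s!$ times, and $|\cM|=\Omega(q^{m^2+(D-1)\tau})$.
Since $m^2-\tau=(m^2+\sum m_i^2)/2$, the lower bound follows from~\eqref{e-PM}.
\end{proof}

\section{The Leading Constant: Proof of Theorem~\ref{T-Sharp}}\label{S-Sharp}

A space of nilpotent $m\times m$ matrices has dimension at most $\binom m2$ by Gerstenhaber~\cite{Ge58}.
Quinlan~\cite{Qu11} and de Seguins Pazzis~\cite{dSP11} extended this to spaces of matrices with no nonzero eigenvalue in the ground field.
We prove a counting analogue for nonsingular tuples.
First we show that nonsingular pairs are rare in every subspace of dimension well above $m^2/2$.
Then we show that a tuple is typically confined to a smaller subspace determined by its first two matrices.
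This outline is that of the container method in combinatorics, which goes back to Kleitman/Winston~\cite{KW82}.

We begin by degenerating a subspace, as in the theory of generic initial ideals and in the approach to Gerstenhaber's theorem of Draisma et al.~\cite{DKK06}.
Give the matrix unit $E_{ij}$ the weight $w_{ij}=2^j-2^i$.
For $t\in\Fb^*$ let $t\ast E_{ij}=t^{-w_{ij}}E_{ij}$; this is conjugation by a diagonal matrix.
For a subspace $L\subseteq M$, the limit $\ini(L)=\lim_{t\to0}t\ast L$ in the Grassmannian is spanned by the highest weight parts of the elements of~$L$.

\begin{lemma}\label{L-Block}
Let $K\subseteq\F_q^{m\times m}$ have dimension $(\frac12+\eta)m^2$, where $\eta m\geq3$.
After conjugating~$K$ by an element of $\GL_m(\F_q)$, the space $\ini(\overline K)$ contains all matrices of trace~$0$ supported on some principal $b\times b$ block with $b\geq\eta m$.
\end{lemma}

\begin{proof}
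Let $p\in\bigwedge^{\dim K}M$ be a Pl\"ucker vector of~$\overline K$, let $R$ be the span of its $\GL_m(\Fb)$-orbit, and let $w$ be the highest weight occurring in~$R$.
Up to a power of $\det g$, the component of weight~$w$ of~$gp$ is a nonzero polynomial in~$g$ of degree $O(1)$.
So it is nonzero for some $g\in\GL_m(\F_q)$, and it is then a Pl\"ucker vector of $K_0=\ini(g\overline Kg^{-1})$.
For an upper unitriangular matrix~$u$, the operator $u-1$ preserves~$R$ and strictly raises weights.
It therefore kills this vector.
Thus $K_0$ is stable under conjugation by all such~$u$, and hence under $\ad E_{ac}$ for $a<c$.

The weights $w_{ij}$ with $i\neq j$ are distinct and nonzero, so $K_0$ is spanned by matrix units and diagonal matrices.
Let $b\geq1$ be minimal such that $K_0$ contains no $E_{ij}$ with $i-j\geq b$.
Then $\dim K\leq m^2-\binom{m-b+1}2\leq m^2/2+bm$, so $b\geq\eta m\geq3$.
Choose $E_{ij}\in K_0$ with $i-j=b-1$.
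For distinct $a,c$ in $\{j+1,\dots,i\}$ we find successively that $K_0$ contains
\[
  E_{aj}=[E_{ai},E_{ij}]\ \ (a<i),\qquad E_{ac}=[E_{aj},E_{jc}],\qquad E_{jc}=[E_{ja},E_{ac}].
\]
So it contains all off-diagonal units of the block with indices $j,\dots,i$.
Commutators of opposite units give the diagonal matrices of trace~$0$.
\end{proof}

The limit of a family of nonsingular pairs may contain pairs that are not nonsingular.
What survives in the limit is the action of Frobenius on the factors of~$\Delta$.
We exploit it by means of Grothendieck's connectedness theorem, in the following form.

\begin{theo}[{\cite[Exp.~XIII, Thm.~2.1]{SGA2}}; see also {\cite[Sec.~19.2]{BS98}}]\label{T-Conn}
Let $W$ be an irreducible cone, and let $V\subseteq W$ be the zero set of $e$ weighted homogeneous polynomials of positive degree.
If $V'\subseteq V$ is closed and $\dim V'<\dim W-e-1$, then $V\setminus V'$ is nonempty and connected.
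\end{theo}

The cited statement concerns complete local rings.
It applies here because the completion of a positively graded domain at the origin is a domain, and all components of~$V$ and their intersections are cones.

\begin{prop}\label{P-Rare}
Let $K\subseteq\F_q^{m\times m}$ have dimension $(\frac12+\eta)m^2$, where $\eta\geq0$.
The nonsingular pairs in~$K^2$ lie in a bounded closed set $Z\subseteq\overline K^2$ with
\[
  \dim Z\leq2\dim K-\frac{\eta^2m^2}4+3 .
\]
\end{prop}

\begin{proof}
If $\eta m<3$, take $Z=\overline K^2$.
Otherwise we may assume that $K_0=\ini(\overline K)$ contains the space~$S$ of matrices of trace~$0$ on a $b\times b$ block, as in Lemma~\ref{L-Block}.

Let $(A,B)\in K^2$ be nonsingular.
By Remark~\ref{R-Split} we have $\Delta(A,B)=f_1\cdots f_s$ with $f_i\in\cP_{d_i}$, where Frobenius maps $f_i$ to $f_{\pi(i)}$ for a permutation~$\pi$ without fixed points.
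There are $O(1)$ choices for $\pi$ and the~$d_i$, and we fix one of them.
On $M^2\times\prod_i\cP_{d_i}$ let~$\Phi$ be Frobenius followed by moving the $i$-th form to position $\pi(i)$.
Our pair gives a fixed point of~$\Phi$ in the cone
\[
  X=\{(A,B,f_1,\dots,f_s)\mid A,B\in\overline K,\ \Delta(A,B)=f_1\cdots f_s\}.
\]
By Remark~\ref{R-Count}(c) and projection to~$\overline K^2$, it suffices to prove the stated dimension bound for every irreducible $\Phi$-stable closed set $Y\subseteq X$.
Replacing~$Y$ by the closure of $\Fb^*\cdot Y$, we may assume that~$Y$ is a cone.

Let $t\,\ast$ act on both matrices and fix the forms.
Let $W$ be the closure of $\{(t,t\ast p)\mid t\in\Fb^*,\,p\in Y\}$.
It is irreducible and $\Phi$-stable, and $\dim W=\dim Y+1$.
It is a cone if we give~$t$ the weight~$1$, give the matrix entries at position $(i,j)$ the weight $2^m-w_{ij}>0$, and multiply the weights on the~$\cP_{d_i}$ by~$2^m$.
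The identity $\Delta(A,B)=f_1\cdots f_s$ holds on~$W$, and at points with $t=0$ we have $A,B\in K_0$.
Hence
\[
  V=\{(t,A,B,f_1,\dots,f_s)\in W\mid t=0,\ A,B\in S\}
\]
is $\Phi$-stable and is cut out of~$W$ by $e=1+2(\dim K-b^2+1)$ homogeneous linear forms.

On~$V$ we have $f_1\cdots f_s=x^{m-b}h$, where $h\in\cP_b$ is the determinant of the $b\times b$ block of $xI+yA+zB$.
Let $V'\subseteq V$ be the set where all irreducible factors of~$h$ have degree at most~$b/2$.
The projection $V\to S^2$ is finite.
So Corollary~\ref{C-Fiber}, for matrices of size~$b$, shows that $V'$ is closed and $\dim V'\leq7b^2/4$.

Let $V_i\subseteq V$ be the set where $f_i$ and~$h$ have a common factor of degree greater than~$b/2$.
It is closed, since multiplication of monic forms is finite.
At a point of $V\setminus V'$ the form~$h$ has exactly one irreducible factor of degree greater than $b/2$.
This factor is not~$x$, so it occurs exactly once in $x^{m-b}h$ and divides exactly one~$f_i$.
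Hence $V\setminus V'$ is the disjoint union of its closed subsets $V_i\setminus V'$.
Now $\Phi$ maps $V_i\setminus V'$ onto $V_{\pi(i)}\setminus V'$, and $\pi(i)\neq i$.
Therefore $V\setminus V'$ is empty or disconnected.
Theorem~\ref{T-Conn} gives $\dim W-e-1\leq7b^2/4$, that is, $\dim Y\leq2\dim K-b^2/4+3$.
\end{proof}

Let $N_\ell(K)$ be the number of nonsingular tuples in~$K^\ell$, with $N_0(K)=1$.

\begin{lemma}\label{L-Container}
Let $Z\subseteq\overline K^2$ be a bounded closed set containing all nonsingular pairs in~$K^2$.
To every $p\in Z\cap K^2$ one can assign a subspace $K_p\subseteq\F_q^{m\times m}$ with $\dim K_p\leq\frac12\dim Z$ such that
\[
  N_\ell(K)\leq2\sum_{p\in Z\cap K^2}N_{\ell-2}(K_p)\qquad\text{for }2\leq\ell\leq m.
\]
\end{lemma}

\begin{proof}
Put $Z_0=Z$, and let $Z_{i+1}$ be the singular locus of the reduced variety~$Z_i$.
For $p\in Z_i\setminus Z_{i+1}$ define
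\[
  K_p=\{B\in\F_q^{m\times m}\mid(B,0)\text{ and }(0,B)\text{ lie in the tangent space }T_pZ_i\}.
\]
Then $2\dim K_p\leq\dim T_pZ_i\leq\dim Z$.

Let $L$ be the span of a nonsingular tuple in~$K^\ell$.
It has dimension~$\ell$, and every linearly independent tuple in~$L$ is nonsingular.
So~$Z$ contains all but a fraction $O(q^{-1})$ of~$L^2$, and Remark~\ref{R-Count}(a) forces $\overline L^2\subseteq Z$.
Let $i$ be maximal with $\overline L^2\subseteq Z_i$.
Then only a fraction $O(q^{-1})$ of~$L^2$ lies in $Z_{i+1}$.
Hence at least half of the ordered bases of~$L$ begin with a pair $p\in Z_i\setminus Z_{i+1}$.
For such a pair, $p\in\overline L^2\subseteq Z_i$ implies $\overline L^2\subseteq T_pZ_i$.
So $L\subseteq K_p$, and the rest of the basis is a nonsingular tuple in~$K_p^{\ell-2}$.
Summing over all~$L$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Sharp}]
For $j\geq0$ set
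\[
  \eta_j=\frac8{j+16}+\frac4m,\qquad\kappa_j=\Big(\frac12+\eta_j\Big)m^2 .
\]
Then $\kappa_0\geq m^2$ and $\eta_j\leq4$.
Moreover $\eta_j^2/8\geq8/(j+16)^2+2/m^2$, which gives
\[
  \eta_j-\frac{\eta_j^2}8+\frac3{2m^2}\leq\eta_{j+1}.
\]
The function $\eta-\eta^2/8$ increases on $[0,4]$.
So if $\dim K\leq\kappa_j$, Proposition~\ref{P-Rare} provides a set~$Z$ with $\dim Z\leq2\kappa_{j+1}$.
(For $\dim K<m^2/2$ take $Z=\overline K^2$.)
Lemma~\ref{L-Container} now yields
\[
  \max_{\dim K\leq\kappa_j}N_\ell(K)\leq O(q^{2\kappa_{j+1}})\max_{\dim K\leq\kappa_{j+1}}N_{\ell-2}(K).
\]
We iterate this, starting at $j=0$, and use $N_1(K)\leq q^{\dim K}$ if $\ell$ is odd.
Since $\kappa_j$ decreases, we obtain $N_\ell(\F_q^{m\times m})=O(q^\sigma)$, where
\begin{equation}\label{e-Sum}
  \sigma=\sum_{i=1}^\ell\kappa_{\lfloor i/2\rfloor}
  \leq\frac{\ell m^2}2+4\ell m+\sum_{i=1}^\ell\frac{16m^2}{i+31}
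  \leq\frac{\ell m^2}2\Big(1+\frac8m+\frac{32}\ell\ln\Big(1+\frac\ell{31}\Big)\Big).
\end{equation}
Take $\ell=\max\{r,k\}$, so that $n/2\leq\ell\leq n\leq m$.
As $8+64\ln(1+n/31)\leq64\ln n$ for $n\geq2$, we have $\sigma\leq(1+\varepsilon)\ell m^2/2$.
By Lemma~\ref{L-Rows} an array in~$\cM$ consists of $D/\ell$ nonsingular $\ell$-tuples.
Hence $|\cM|=O(q^{(1+\varepsilon)Dm^2/2})$, and the theorem follows from~\eqref{e-PM}.
\end{proof}

\section{Codes with Three Columns: Proof of Theorem~\ref{T-Three}}\label{S-Three}

For $n=3$ the set~$\cM$ consists of the nonsingular pairs, by Lemma~\ref{L-Rows}.
We count them one curve at a time.

Let $f\in\cP_m$ be squarefree.
It defines a plane curve~$C$ of arithmetic genus $g=\binom{m-1}2$, and $\gamma_m=m^2-1+g$.
We recall the classical description of $\Delta^{-1}(f)$; see~\cite{Be00}.
If $\Delta(A,B)=f$, then the cokernel~$E$ of $xI+yA+zB:\cO(-1)^m\to\cO^m$ on~$\PP^2$ is a torsion-free sheaf of rank~$1$ on~$C$, and $E(-1)$ has no cohomology.
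Conversely, the direct image of such a sheaf under $(x:y:z)\mapsto(y:z)$ is trivial of rank~$m$, and in a basis of $H^0(E)$ multiplication by~$x$ takes the form $-(yA+zB)$.
Thus $\Delta^{-1}(f)$ parametrizes these sheaves together with a basis of $H^0(E)$.
The endomorphism algebra of~$E$ is commutative and reduced.
So either $E$ is \emph{simple}, meaning that its endomorphisms are scalars, or the pair is \emph{decomposable}, that is, block diagonal in some basis over~$\Fb$.

We use two results about a connected reduced projective curve.
\begin{itemize}
\item If the singularities are planar, then the line bundles are dense in the scheme of simple torsion-free sheaves of rank~$1$ \cite[Thm.~2.3]{MRV17}.
      In particular, the dimension of that scheme is the arithmetic genus.
\item Suppose that the curve is nodal with smooth components~$C_i$.
      There is a line bundle~$L$ without cohomology and with $\chi(L|_{C_i})=n_i$ for all~$i$ if and only if $(n_i)$ is the vector of indegrees of an orientation of the dual graph \cite[Lem.~2.1]{Be77}.
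\end{itemize}
The stratification in part~(c) below was studied over~$\mathbb C$ by Izosimov~\cite{Iz15}.

\begin{lemma}\label{L-Strata}
Let $f\in\cP_m$ be squarefree and defined over~$\F_q$, and let $\Sigma$ be a set of nodes of~$C$.
Consider the pairs over~$\F_q$ with $\Delta(A,B)=f$.
\begin{enumerate}
\item $O(q^{\gamma_m-ab})$ of them are decomposable with blocks of sizes $a$ and $b=m-a$.
\item Among those with $E$ simple, there are $O(q^{\gamma_m-1})$ for which $E$ is not a line bundle, and $O(q^{\gamma_m-|\Sigma|})$ for which $E$ is locally free at no point of~$\Sigma$.
\item Suppose that $C$ is nodal with smooth components, that $\Sigma$ is Frobenius-stable, and that the normalization $C_\Sigma$ of~$C$ at~$\Sigma$ is connected.
      Then $E$ fails to be locally free exactly at~$\Sigma$ for $(\nu+O(q^{-1/2}))q^{\gamma_m-|\Sigma|}$ pairs, where $\nu$ is the number of Frobenius-invariant indegree vectors of the dual graph of~$C_\Sigma$.
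\end{enumerate}
\end{lemma}

\begin{proof}
Local freeness at a point means that $xI+yA+zB$ has corank~$1$ there.
Thus all sets in question are bounded, and we may apply Remark~\ref{R-Count}.

(a) By Corollary~\ref{C-Fiber} the dimension is at most $2ab+\gamma_a+\gamma_b=\gamma_m-ab$.

(b) A simple sheaf corresponds to an orbit of pairs of dimension $m^2-1$.
If it is locally free at no point of~$\Sigma$, then it is the direct image of a simple sheaf on~$C_\Sigma$.
In that case $C_\Sigma$ is connected of arithmetic genus $g-|\Sigma|$.
Both claims now follow from the first result above.

(c) These sheaves are the direct images of the line bundles $L(1)$ on~$C_\Sigma$, where $L$ has no cohomology.
For a given multidegree, such~$L$ form an open subset of an irreducible variety of dimension $g-|\Sigma|$.
By the second result above, our set therefore has one connected component for each indegree vector, and each of these is irreducible of dimension $\gamma_m-|\Sigma|$.
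Exactly $\nu$ of them are Frobenius-stable, and the others have no $\F_q$-points.
\end{proof}

Now let $f\in\cP_m$ be defined over~$\F_q$ and without zeros in $\PP^2(\F_q)$.
Each $\F_q$-irreducible factor of~$f$ is a product of $s\geq2$ conjugate irreducible forms of some degree~$d$.
We have $sd\geq3$, because two conjugate lines meet in a rational point.
The list of these pairs $(s,d)$, with repetitions, is the \emph{type} of~$f$.
By~\eqref{e-Codim} there are $O(q^{\dim\cP_m-\beta})$ forms of a given type, where
\[
  \beta=\tfrac12\Big(m^2-\sum sd^2\Big).
\]
By Corollary~\ref{C-Fiber} and~\eqref{e-PM}, the type contributes $O(q^{-\beta})$ to the proportion.
So only the types with $\beta\leq e(m)$ matter.

\begin{lemma}\label{L-Types}
The types with $\beta\leq e(m)$ are
\begin{enumerate}
\item $\{(3,m/3)\}$ for $m\in\{3,6,9,15\}$, and $\{(5,1)\}$ for $m=5$;
\item $\{(2,d)\}$ for $m=2d$;
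\item $\{(3,1),(2,d)\}$ for $m=2d+3\geq7$, $m\neq9$.
\end{enumerate}
They satisfy $\beta=e(m)$, except that $\beta=e(m)-3$ in~{\rm(b)} when $d$ is odd.
\end{lemma}

\begin{proof}
Put $w=\sum sd^2$. A type with one entry has $w=m^2/s$.

Let $m$ be even.
One entry with $s\geq3$ gives $\beta\geq m^2/3$, with equality only for $s=3$.
We have $m^2/3>e(m)$ unless $m=6$, where the two are equal.
Several entries require $m\geq6$ and give $w\leq((m-3)^2+9)/2$, hence $\beta\geq m^2/4+3(m-3)/2>e(m)$.

Let $m$ be odd, and consider a type with several entries.
One of them has odd size $a=sd$, and $3\leq a\leq m-4$.
Hence $w\leq a^2/3+(m-a)^2/2$.
This bound is convex in~$a$, and its value at $a=3$ exceeds its value at $a=m-4$ by $(m-7)(m+5)/6$.
So $w\leq w_0:=3+(m-3)^2/2$, with equality only for $\{(3,1),(2,(m-3)/2)\}$.
A type with one entry has $w\leq m^2/3$, with equality only for $s=3$, and $w_0-m^2/3=(m-3)(m-15)/6$.
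This settles $m=9$ and $m\geq15$.
For $m=7,11,13$ one entry gives $w=m<w_0$, and for $m=3,5$ there is only one type.
\end{proof}

The exception in Lemma~\ref{L-Types} is caused by a parity obstruction.

\begin{lemma}\label{L-Parity}
Let $d$ be odd, and let $(A,B)$ be a nonsingular pair whose curve $C=C_1\cup C_2$ has type $\{(2,d)\}$.
Then $C_1\cap C_2$ contains a Frobenius orbit~$\Sigma$ of odd size at least~$3$ at whose points $E$ is not locally free.
\end{lemma}

\begin{proof}
Let $E_i$ be $E|_{C_i}$ modulo torsion.
There is an exact sequence $0\to E\to E_1\oplus E_2\to Q\to0$ with $Q$ supported on $C_1\cap C_2$.
We have $\chi(E)=m=2d$, and $\chi(E_1)=\chi(E_2)$ because Frobenius exchanges the two sheaves.
Hence $Q$ has even length.
At a point where $E$ is locally free, the length of~$Q$ is the intersection multiplicity of $C_1$ and~$C_2$.
All the multiplicities add up to the odd number~$d^2$.
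Both local quantities are constant on Frobenius orbits, so they differ on some orbit of odd size.
This size is not~$1$, since $C$ has no rational point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Three}]
We add up the contributions of the types in Lemma~\ref{L-Types}.
A factor of type $(s,d)$ is the norm of an element of $\cP_d(\F_{q^s})$, in exactly~$s$ ways.
For all but a fraction $O(q^{-1})$ of the choices of these elements, the resulting curve has the prescribed components, and they are smooth and form a nodal curve.
We call such curves \emph{general}.
If $\beta=e(m)$, only general curves contribute to the main term, and by Lemma~\ref{L-Strata} each of them carries $(\nu+O(q^{-1/2}))q^{\gamma_m}$ pairs.

\emph{Type $\{(s,d)\}$ with $s=3$ or $5$.}
A rational point would lie on all~$s$ components, so a general curve has none.
An invariant indegree vector is constant.
The constant vector occurs, since the dual graph is regular of even degree.
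So $\nu=1$, and the contribution to $c(m)$ is $1/s$.

For a factor of type $(2,d)$, write one component as $g_1+\omega g_2=0$, where $\omega\in\F_{q^2}\setminus\F_q$ is fixed and $g_1,g_2$ are forms over~$\F_q$.
The two components meet in the $d^2$ points $g_1=g_2=0$, and any rational point of the factor is one of these.
Every pencil over~$\F_q$ that does not have $(1:0:0)$ as a base point arises as $\langle g_1,g_2\rangle$ exactly $q(q-1)$ times.
By Entin \cite[Cor.~1.3]{En21}, the cycle type of Frobenius on the intersection of two random plane curves of degree~$d$ is distributed like that of a random permutation of $d^2$ letters, up to an error $O(q^{-1/2})$.
The same therefore holds for our points.
In particular, a fraction $\rho(d^2)+O(q^{-1/2})$ of these factors have no rational point.

\emph{Type $\{(2,d)\}$ with $d$ even.}
The only invariant indegree vector is $(d^2/2,d^2/2)$.
The contribution is $\rho(d^2)/2$.

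\emph{Type $\{(3,1),(2,d)\}$.}
An invariant indegree vector takes some value $1+j$ on the three lines and some value~$a$ on the other two components.
Then $3j$ of the $6d$ edges between the two orbits point to the lines, and $2a=d^2+6d-3j$.
Thus $0\leq j\leq2d$ and $j\equiv d\pmod2$.
Every such~$j$ occurs.
Indeed, orient the triangle cyclically, and direct $j$ further edges to each line, taken as evenly as possible from the other two components.
This leaves an imbalance of at most~$3$ between those components, which the $d^2\geq4$ edges joining them can remove.
Hence $\nu=2\lfloor d/2\rfloor+1$, and the contribution is $\nu\rho(d^2)/6$.

\emph{Type $\{(2,d)\}$ with $d\geq3$ odd.}
Here $e(m)=\beta+3$, so we may discard contributions of size $O(q^{-\beta-4})$.
By Lemma~\ref{L-Strata}(a) this disposes of the decomposable pairs.
For the others let $\Sigma$ be as in Lemma~\ref{L-Parity}.

Suppose first that $C_1$ and $C_2$ are not transversal at the points of~$\Sigma$.
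Then both contain a scheme~$\Gamma$ consisting of three points of length~$2$.
Such schemes form a family of dimension~$9$.
Let $J$ be the ideal sheaf of~$\Gamma$ on the integral curve~$C_1$.
The space $H^1(J(d))$ is dual to $\mathrm{Hom}(J,\cO_{C_1}(-3))$, which vanishes because $6<3d$.
So $\Gamma$ imposes $6$ independent conditions on forms of degree~$d$, and our pairs of curves have codimension at least $12-9=3$ in~$\cP_d^2$.
By the first bound in Lemma~\ref{L-Strata}(b) they contribute $O(q^{-\beta-4})$.

Suppose now that $\Sigma$ consists of nodes.
By the second bound in Lemma~\ref{L-Strata}(b), we may discard the curves that are not general, as well as the sheaves that fail to be locally free at four or more nodes.
What remains are the general curves without rational points, together with a Frobenius orbit~$\Sigma$ of three nodes outside which $E$ is locally free.
The dual graph of~$C_\Sigma$ has two vertices and a positive even number $d^2-3$ of edges.
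So Lemma~\ref{L-Strata}(c) applies with $\nu=1$.
The permutations of $N$ letters without fixed points have altogether $2\binom N3(N-3)!\,\rho(N-3)=\frac13N!\,\rho(N-3)$ cycles of length~$3$.
Hence the contribution to $c(m)$ is $\frac12\cdot\frac13\rho(d^2-3)$.
\end{proof}

\section{The Limit over a Fixed Field: Proof of Theorem~\ref{T-Limit}}\label{S-Limit}

In this section $q,n,\delta$ are fixed and $m\to\infty$.
We use the method of moments, as is customary for cokernels of random matrices; see Wood~\cite{Wo19} and, for joint distributions, Lee~\cite{Le23}.

Identify $\F_q^{m\times n}$ with $\F_q^m\otimes\F_q^n$, and let $U$ range over the $N=\Gaussian nr_q$ subspaces of~$\F_q^n$ of dimension~$r$.
A matrix has rank at most~$r$ if and only if it lies in some $\F_q^m\otimes U$.
Let $H:\F_q^{m\times n}\to\F_q^{mr}$ be a uniformly random linear map, and put
\[
  X_U=\dim\big(\ker H\cap(\F_q^m\otimes U)\big).
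\]
All $X_U$ vanish if and only if $H$ is surjective and $\ker H$ is MRD.
The map~$H$ is surjective with probability tending to~$1$, and in that case its kernel is uniformly distributed.
So it suffices to find the limit of $\Prob(X_U=0\text{ for all }U)$.

Let $I_a(X)=\prod_{i=0}^{a-1}(q^X-q^i)$ be the number of linearly independent $a$-tuples in~$\F_q^X$.

\begin{lemma}\label{L-Moments}
For fixed integers $a_U\geq0$, the expectation of $\prod_UI_{a_U}(X_U)$ tends to~$1$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_s$ be a list containing each~$U$ exactly $a_U$ times.
Consider the tuples $(Y_1,\dots,Y_s)$ with $Y_i\in\F_q^m\otimes U_i$ in which the entries belonging to any one~$U$ are independent.
The expectation is the sum of $q^{-mre}$ over these tuples, where $e$ is the dimension of the span.
There are $(1-o(1))q^{mrs}$ tuples with $e=s$, and they contribute $1-o(1)$.

For $e<s$, fix which entries form a basis of the span and the coefficients expressing the other entries in this basis.
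The number of such choices does not depend on~$m$.
Take one of the resulting relations $Y_j=\sum_i\lambda_iY_i$.
It involves an index~$i$ with $\lambda_i\neq0$ and $U_i\neq U_j$, since the entries belonging to~$U_j$ are independent.
The map $\F_q^m\otimes U_i\to\F_q^m\otimes(\F_q^n/U_j)$ has rank at least~$m$.
So the requirement $Y_j\in\F_q^m\otimes U_j$ imposes at least~$m$ independent linear conditions on the basis entries.
This leaves at most $q^{mre-m}$ tuples, which contribute at most~$q^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Limit}]
Put $\tau_a=\prod_{i=1}^a(q^i-1)^{-1}$ and $t_a(X)=\tau_aI_a(X)=q^{\binom a2}\Gaussian Xa_q$.
The $q$-binomial theorem and Euler's identity give
\[
  \sum_{a\geq0}(-1)^at_a(X)=\mathbf 1_{X=0},\qquad\sum_{a\geq0}(-1)^a\tau_a=\prod_{i\geq1}(1-q^{-i}).
\]
For $L\geq1$ let $S_L(X)=\sum_{a<L}(-1)^at_a(X)$.
We claim that $|S_L(X)-\mathbf 1_{X=0}|\leq t_L(X)$.
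This is clear for $L>X$, so let $L\leq X$.
The ratio $t_{a+1}/t_a=(q^X-q^a)/(q^{a+1}-1)$ decreases for $0\leq a\leq X$.
Hence $t_0\leq\dots\leq t_L$ or $t_L\geq t_{L+1}\geq\cdots$.
The claim follows by estimating the alternating sum over $a<L$ in the first case, and over $a\geq L$ in the second.

Replacing one factor at a time, we obtain
\[
  \Big|\prod_US_L(X_U)-\prod_U\mathbf 1_{X_U=0}\Big|\leq\sum_Ut_L(X_U)\prod_{U'\neq U}\ \sum_{a<L}t_a(X_{U'}).
\]
Taking expectations and applying Lemma~\ref{L-Moments} leads to
\[
  \limsup_{m\to\infty}\Big|\Prob(X_U=0\text{ for all }U)-\Big(\sum_{a<L}(-1)^a\tau_a\Big)^N\Big|\leq N\tau_L\Big(\sum_{a\geq0}\tau_a\Big)^{N-1}.
\]
The series $\sum\tau_a$ converges, and letting $L\to\infty$ completes the proof.
\end{proof}

\section*{Outlook}

Two gaps remain for $q\to\infty$.
First, for fixed $n\geq4$ and large~$m$ the exponents in Theorem~\ref{T-Order} differ by a factor close to~$2$, and Theorem~\ref{T-Sharp} reduces this factor only when $n$ is large.
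Our upper bounds use only the splitting of plane sections of the determinantal hypersurface.
They ignore the fact that the intersection of conjugate components has no rational points either.

Second, Corollary~\ref{C-Half} does not give the leading constant when $m/n$ is bounded.
For $m=n=\delta$, which is the case of semifields, the estimate~\eqref{e-Sum} shows that there are at most $q^{n^3/2+O(n^2\log n)}$ MRD codes once $q$ is large, whereas the lower bounds above and in~\cite{GRSZ23} provide only $q^{O(n^2)}$.
The iteration in Section~\ref{S-Sharp} stops near dimension $m^2/2$ because of block triangular spaces, although a semifield is never block triangular.

\medskip
\noindent\textbf{Open Problem:}
Is the exponent of $P_q(m,n,\delta)$ equal to $(D-1)m^2/2+O(m)$ for every fixed $n\geq4$?
Is it $(1-o(1))n^3$ for $m=n=\delta\to\infty$?

\end{document}
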